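\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Linear Tur\'an numbers of linear cycles:\\ a bound with an absolute coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex_L(n,C^r_\ell)$ be the largest size of an $n$-vertex linear $r$-uniform hypergraph with no linear cycle of length $\ell$, and put $m=\lfloor \ell/2\rfloor$. Collier-Cartaino, Graber and Jiang proved that $ex_L(n,C^r_\ell)\le \alpha_{r,\ell}\,n^{1+1/m}$. Their coefficient, and the later one of Jiang, Ma and Yepremyan for even $\ell$, tend to infinity with $\ell$ and with $r$. We show that one absolute constant $\alpha$ suffices: $ex_L(n,C^r_\ell)\le \alpha\, n^{1+1/m}$ for all $r,\ell\ge 3$ and all sufficiently large $n$.

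For graphs the same proof gives $ex(n,C_{2m})\le \alpha\sqrt m\, n^{1+1/m}$ for large $n$. This removes the logarithmic factor from the bounds of Bukh and Jiang and of He.
\end{abstract}

\section{Introduction}

An {\it $r$-graph} is a hypergraph whose edges all have $r$ vertices. It is {\it linear} if no pair of vertices lies in two edges. The {\it linear cycle} $C^r_\ell$ is obtained from the graph cycle $C_\ell$ by adding $r-2$ new vertices to each edge, with no new vertex used twice. The {\it linear Tur\'an number} $ex_L(n,C^r_\ell)$ is the largest size of a linear $r$-graph on $n$ vertices with no copy of $C^r_\ell$. For $r=2$ this is the ordinary Tur\'an number $ex(n,C_\ell)$.

Bondy and Simonovits \cite{BS} proved that $ex(n,C_{2m})\le 20m\,n^{1+1/m}$ for large $n$. Verstra\"ete \cite{V} lowered the coefficient to $8(m-1)$, and Pikhurko \cite{P} to $m-1+o(1)$. Bukh and Jiang \cite{BJ} obtained the first sublinear coefficient, $80\sqrt m\log m+o(1)$, which He \cite{He} improved to $16\sqrt{5m\log m}+o(1)$.

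For $r\ge3$ a bound of this shape holds for cycles of both parities.

\begin{theorem}[\cite{CGJ}]\label{old}
For $r,\ell\ge3$ there is a constant $\alpha_{r,\ell}$ with $ex_L(n,C^r_\ell)\le \alpha_{r,\ell}\,n^{1+1/\lfloor \ell/2\rfloor}$.
\end{theorem}

The exponent cannot be lowered in general: Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} gave constructions attaining it for $r=3$ and $\ell=5,7,9,13$. The coefficient is much less well understood. For fixed $r$, the proofs in the 2014 version of \cite{CGJ} give $m^{O(m)}$ when $\ell=2m$ and $m^{O(m^2)}$ when $\ell=2m+1$. The authors asked whether a coefficient $c_r m$ is possible for even cycles. Jiang, Ma and Yepremyan \cite{JMY} made the coefficient for even cycles polynomial in $m$; the arXiv version of their paper gives
$$ex_L(n,C^r_{2m})\le 64m^2r^{2r+3}n^{1+1/m}.$$
Their method does not reach the exponent $1+1/m$ for odd cycles, where we know of no earlier polynomial coefficient. For linear $3$-graphs that avoid all Berge cycles of length $2m+1$, which is a stronger assumption, F\"uredi and \"Ozkahya \cite{FO} proved the bound $2mn^{1+1/m}+9mn$.

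We show that the coefficient need not depend on either parameter.

\begin{theorem}[Main theorem]\label{main}
There is an absolute constant $\alpha$ such that for all $r,\ell\ge3$ and all $n\ge n_0(r,\ell)$,
$$ex_L(n,C^r_\ell)\le \alpha\, n^{1+\frac{1}{\lfloor \ell/2\rfloor}}.$$
\end{theorem}

A linear cycle is a Berge cycle, so this also replaces the coefficient $2m$ of \cite{FO} by a constant. For graphs our argument gives the following.

\begin{theorem}\label{graph}
There is an absolute constant $\alpha$ such that for all $m\ge2$ and all $n\ge n_0(m)$,
$$ex(n,C_{2m})\le \alpha\sqrt m\; n^{1+\frac1m}.$$
\end{theorem}

Our value of $\alpha$ is large, and we do not optimize it. The gain is in the dependence on the length and the uniformity.

Section 2 fixes notation and Section 3 collects standard tools. Section 4 studies paths in leveled linear quasi-trees, and Section 5 bounds the rate at which their levels grow. Section 6 treats the obstructions to fast growth, which we call blocks. Both theorems are proved in Section 7. Section 8 has some remarks and questions.

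We grow levels from a root, as in \cite{BS,FS}. From \cite{CGJ} we take the quasi-tree framework, the greedy extension of paths, and the idea of closing a cycle at a dominating vertex of an earlier level. The work of Bukh and Jiang \cite{BJ} (see also \cite{He}) points to duplicated vertices as the obstacle in graphs, and exploits the fact that consecutive levels cannot both grow slowly. Our contribution has two parts. In the absence of blocks, each step but the last loses only a factor $O(r)$, however long the cycle is (Lemma \ref{fast}). Moreover, blocks in too many directions force a cycle by themselves (Lemma \ref{ladder}). We can therefore choose block-free directions before growing the levels.

\section{Notation and terminology}

\subsection{Standing assumptions}

Theorem \ref{main} is trivial for $\ell=3$. From now on we fix $r\ge2$ and $\ell\ge4$, with $\ell$ even if $r=2$, and put
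$$m=\lfloor \ell/2\rfloor,\qquad s=25r,\qquad k=\min\{r,4\}.$$
Throughout, {\it $G$ is a linear $r$-graph with no copy of $C^r_\ell$}. We write $|G|$ for its number of edges and $\Delta(G)$ for its maximum degree. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ may now depend on $r$ and $\ell$.

\subsection{Paths}

All paths and cycles are linear: consecutive edges share one vertex, and other pairs of edges are disjoint. For $u\ne v$, a {\it $u,v$-path} is a path in which $u$ lies only in the first edge and $v$ only in the last. In unions and intersections, a path stands for its vertex set. A path of length at most $\ell$ has fewer than $r\ell$ vertices.

We use two consequences of linearity without comment. A shortest sequence of edges connecting $u$ to $v$ is a $u,v$-path. For any vertex set $B$, at most $|B|$ edges through $u$ meet $B\setminus\{u\}$.

\subsection{Leveled linear quasi-trees}

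We use a variant of the notion in \cite{CGJ}. A {\it quasi-tree} $H$ in $G$ of height $h\ge1$ with root $w$ consists of disjoint sets $W_0=\{w\},W_1,\dots,W_h$, nonempty {\it levels} $L_i\subseteq W_i$, and an edge $g(x)$ of $G$ for each $x\in L_1\cup\dots\cup L_h$. For $i\ge1$ we require that:
\begin{itemize}
\item if $x\in L_i$, then $g(x)$ has one vertex in $L_{i-1}$ and $r-1$ vertices in $W_i$, and $g(x)\cap L_i=\{x\}$;
\item every vertex of $W_i$ lies in $g(x)$ for some $x\in L_i$.
\end{itemize}
Write $V(H)=\bigcup W_i$ and $X=L_h$. Following the edges $g(\cdot)$ back from $x\in X$ gives a $w,x$-path $P_x$, the {\it spoke} of $x$. Its $i$th edge, counted from $w$, is $g_i(x)=P_x\cap(L_{i-1}\cup W_i)$. Note that $P_x\cap X=\{x\}$ and that $P_x$ has at most $rh$ vertices.

\subsection{Marked families, blocks, detours}

An edge $e$ is {\it outgoing} if it meets $V(H)$ in a single vertex $x(e)$, and $x(e)\in X$. A {\it marked family} is a set $E$ of outgoing edges together with a vertex $y(e)\in e\setminus V(H)$ for each $e\in E$. If $\ell$ is odd, each $e$ also has a second mark $z(e)\in e\setminus V(H)$, different from $y(e)$. We write $Y=\{y(e):e\in E\}$ and $Z=\{z(e):e\in E\}$, with $Z=\emptyset$ if $\ell$ is even.

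Suppose each edge of some family has two designated vertices $x(e)$ and $y(e)$. A {\it $t\times N$ block} consists of distinct vertices $x_1,\dots,x_t,y_1,\dots,y_N$ and edges $e_{ij}$ with $x(e_{ij})=x_i$ and $y(e_{ij})=y_j$. The $x_i$ are its {\it hubs}. The edges with a fixed $i$ form a {\it row}. The edges with a fixed $j$ form a {\it column}, whose {\it center} is $y_j$.

An edge $e$ {\it has detours} if, for every set $B$ of at most $r$ vertices disjoint from $e$, there are $x(e),y(e)$-paths of lengths $6$ and $8$ in $G$ that avoid $B$.

\section{Lemmas}

\begin{lemma}\label{core}
Let $F$ be a nonempty finite set. Suppose some subsets of $F$, called classes, are given positive thresholds with sum at most $|F|$. Then there is a nonempty $F^*\subseteq F$ whose intersection with each class is either empty or of size at least the threshold of that class.
\end{lemma}
\begin{proof}
While some class violates the condition, delete its remaining elements. Each class is emptied at most once, so fewer than $|F|$ elements are deleted.
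\end{proof}

A {\it sunflower} with {\it kernel} $I$ is a family of sets any two of which intersect exactly in $I$.

\begin{lemma}[Erd\H{o}s and Rado \cite{ER}]\label{sunflower}
Any family of more than $p!(\lambda-1)^p$ distinct $p$-sets contains a sunflower with $\lambda$ members.
\end{lemma}

\begin{lemma}\label{parts}
If $G$ has $n$ vertices and $n$ is large, there are disjoint vertex sets $V_1,\dots,V_k$ of total size at most $5n/r$ such that at least $|G|/600$ edges have exactly one vertex in each $V_i$.
\end{lemma}
\begin{proof}
Independently put each vertex into $V_i$ with probability $1/r$ for each $i\in[k]$, and otherwise into none of the sets. An edge has the required form with probability
$$\Big(1-\frac kr\Big)^{r-k}\prod_{i=0}^{k-1}\Big(1-\frac ir\Big)\ge \frac{3}{32e^4}>\frac1{590},$$
where $0^0=1$. By Chebyshev's inequality the size condition fails with probability $o(1)$. Hence some outcome has both properties.
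\end{proof}

The next lemma is essentially Proposition 3.8 of the 2014 version of \cite{CGJ}.

\begin{lemma}\label{split}
If $G$ has $n$ vertices and $n$ is large, then $V(G)$ has a partition $S_1,\dots,S_m$ with the following property. For each $i$, every vertex $u$ of degree $\deg(u)\ge n^{1/m}$ lies in at least $\deg(u)/(2m^{r-1})$ edges $e$ with $e\setminus\{u\}\subseteq S_i$.
\end{lemma}
\begin{proof}
Partition uniformly at random. By linearity, the count for given $u$ and $i$ is binomial with mean $\deg(u)/m^{r-1}$. Apply the Chernoff bound and a union bound.
\end{proof}

\section{Paths in leveled linear quasi-trees}

In this section and the next, $H$ is a quasi-tree in $G$ of height $h$, where $1\le h\le m-1$.

For a set $I\subseteq V(H)$ containing $w$, let $j(I)$ be the largest $j\in[h]$ such that $I$ meets $L_{j-1}\cup W_j$. Put $q(I)=2(h-j(I)+1)$, an even number that is at most $2h$.

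\begin{lemma}\label{join}
Let $x,x'\in X$ be distinct, and let $I=P_x\cap P_{x'}$ and $j=j(I)$. Then $I\cap(L_{j-1}\cup W_j)$ is a single vertex $c(I)$. The edges $g_i(x)$ and $g_i(x')$ with $j\le i\le h$ form an $x,x'$-path $Q(x,x')$ of length $q(I)$, which meets $I$ only in $c(I)$. If $I\ne\{w\}$, then $q(I)\le 2h-2$.
\end{lemma}
\begin{proof}
The two spokes have different vertices in $L_j$. This follows from $x\ne x'$ if $j=h$, and from the maximality of $j$ otherwise. So $g_j(x)\ne g_j(x')$, and these edges share exactly one vertex, which is not in $L_j$. By maximality, the spokes share no vertex of $W_{j+1}\cup\dots\cup W_h$. This gives the path. If $j=1$, then $I\subseteq L_0\cup W_1$, so $I=\{w\}$.
\end{proof}

Let $x\in X$, $p\in[h]$ and $c\in g_{h-p+1}(x)\setminus L_{h-p+1}$. The last $p$ edges of $P_x$ form a $c,x$-path, the {\it $(c,p)$-tail} of $x$. Note that $c\notin X$, and that $x$ has a $(c,p)$-tail for at most $rh$ pairs $(c,p)$. The following lemma replaces the spider lemma of \cite{CGJ}. It asks for less than disjoint legs, and in return the base $s$ of the exponential does not depend on $\ell$.

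\begin{lemma}\label{tails}
Let $S\subseteq X$ with $|S|\ge \ell s^h$. There are a pair $(c,p)$ and a set $S'\subseteq S$ of at least $\ell s$ vertices, all having $(c,p)$-tails, such that:
\begin{enumerate}
\item[(i)] if a set $B$ avoids $c$ and has at most $2r$ vertices in each $W_i$, then at most $|S'|/4$ of these tails meet $B$;
\item[(ii)] if $p=h$, then $c=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S(c,p)$ be the set of vertices of $S$ that have a $(c,p)$-tail. Choose $(c,p)$ to maximize $M=|S(c,p)|s^{-p}$, and let $S'=S(c,p)$. Since $S(w,h)=S$, we have $M\ge\ell$ and $|S'|=Ms^p\ge\ell s$.

A given edge is the $q$th edge from the end of $P_x$ for at most $Ms^{q-1}$ vertices $x\in S$. Indeed, for $q=1$ the edge determines $x$. For $q>1$, all such $x$ lie in $S(v,q-1)$, where $v$ is the vertex of the edge in $L_{h-q+1}$.

Let $u\ne c$. If $u$ lies in the first edge of one of our tails, then $u\in W_{h-p}\cup W_{h-p+1}$, and that edge is determined by $u$ and $c$. So this happens for at most $Ms^{p-1}<|S'|$ tails. Taking $u=w$ proves (ii).

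If $u$ lies in one of our tails but not in its first edge, then $u\in W_{h-q+1}$ for some $q<p$. If $u\in L_{h-q+1}$, the $q$th edge from the end is $g(u)$. Otherwise the tail ends in $S(u,q)$. Either way there are at most $Ms^q$ such tails. Hence the number of tails meeting $B$ is at most
$$4rMs^{p-1}+2rM\sum_{q=1}^{p-1}s^q\le\Big(\frac{4r}{s}+\frac{2r}{s-1}\Big)|S'|\le\frac{|S'|}4.\qedhere$$
\end{proof}

The next lemma produces paths of any prescribed number of steps. It lets us know, before choosing that number, how long the return route through $H$ will be.

\begin{lemma}\label{link}
For every positive integer $D$ there is $K=K(r,\ell,D)$ with the following property. Let $U$ be a nonempty vertex set, and let $\mathcal R$ be a family of at least $K|U|$ paths in $G$, each of length $1$ or $2$. Suppose that:
\begin{itemize}
\item each $A\in\mathcal R$ is an $a(A),b(A)$-path, where $a(A)\in U\cap X$, $b(A)\in U$ and $A\cap P_{a(A)}=\{a(A)\}$;
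\item for all distinct $u,u'$, at most $D$ paths $A\in\mathcal R$ satisfy $u\in\{a(A),b(A)\}$ and $u'\in A$.
\end{itemize}
Then there are $A_0\in\mathcal R$ and a set $I$ with $\bigcap_{A\in\mathcal R}P_{a(A)}\subseteq I\subseteq P_{a(A_0)}\setminus X$ for which the following holds.

Let $j\in[\ell]$, and let $B$ be a set of at most $10r\ell$ vertices. Put $v=b(A_0)$ if $j$ is odd and $v=a(A_0)$ if $j$ is even. Then there are $a\in X$ and a $v,a$-path $R$, formed by concatenating $j$ members of $\mathcal R$, such that
\begin{equation}\label{linkeq}
R\cap B\subseteq\{v\},\qquad R\cap P_a=\{a\},\qquad P_a\cap B\subseteq I\subseteq P_a.
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda=30r\ell(D+1)$. Fix $b\in U$. Among the paths with $b(A)=b$, each value of $a(A)$ occurs at most $D$ times. By Lemma \ref{sunflower}, all but $O_D(1)$ of these paths can be split into groups of size $\lambda$ so that, within a group, the spokes $P_{a(A)}$ are distinct and form a sunflower. Label each grouped path by the kernel $I$ of its sunflower. Then $I\cap X=\emptyset$, so every path labeled $I$ is disjoint from $I$.

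Apply Lemma \ref{core} to the grouped paths, with all thresholds equal to $\lambda/2$. The classes are the groups and, for each pair $(a,I)$, the set of paths with $a(A)=a$ and label $I$. At most $2^{rh}|U|$ such pairs occur, so the lemma applies if $K$ is large. Let $A_0$ be a surviving path and let $I$ be its label.

We build $R$ from $v$, using surviving paths labeled $I$. They are traversed alternately from $b(A)$ to $a(A)$ and from $a(A)$ to $b(A)$. By the choice of $v$, the last step is of the first kind. At the current end $u$ we have at least $\lambda/2=15r\ell(D+1)$ candidates, taken from the group of the previous path or from the class $(u,I)$ as appropriate. At the first step, $A_0$ serves as the previous path.

Let $B'$ consist of $B$, $v$ and all vertices used so far, so that $|B'|\le12r\ell$. At most $12r\ell D$ candidates meet $B'\setminus\{u\}$, and we choose another. At the last step we also exclude the candidates whose spoke meets $B'\setminus I$. By the sunflower property there are at most $12r\ell$ of them. Since $R$ avoids $I$, we obtain \eqref{linkeq}.
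\end{proof}

We will use the following consequence of \eqref{linkeq}:
\begin{equation}\label{return}
\text{if $x\in X$ and $P_x\subseteq B$, then $a\ne x$ and $P_a\cap P_x=I\cap P_x$.}
\end{equation}
Thus Lemma \ref{join} applies to each set $I\cap P_x$, including $I=I\cap P_{a(A_0)}$ itself. The length of $Q(a,x)$ is $q(I\cap P_x)$, whatever $j$ is.

\section{Expansion of the levels}

We first show that few edges lead from the last level back into $W_h$.

\begin{lemma}\label{back}
Only $O(|X|)$ edges of $G$ contain a vertex of $X$ and another vertex of $W_h$.
\end{lemma}
\begin{proof}
In each such edge $A$ choose distinct vertices $a(A)\in X$ and $b(A)\in W_h$. Discard the at most $rh|X|$ edges that meet $P_{a(A)}$ in a second vertex. Since $|W_h|\le r|X|$, it suffices to derive a contradiction when Lemma \ref{link} applies to the remaining edges with $U=W_h$ and $D=1$. Let $A_0$ and $I$ be given by that lemma, and put $a_0=a(A_0)$ and $b_0=b(A_0)$.

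If $\ell$ is even, take $B=P_{a_0}\cup A_0$ and the odd number $j=\ell-q(I)-1\ge1$. Then $A_0$, $R$ and $Q(a,a_0)$ form a cycle of length $\ell$.

If $\ell$ is odd, choose $x\in X$ with $b_0\in g(x)$. Take $B=P_x$ and the odd number $j=\ell-q(I\cap P_x)$. Since $b_0\in W_h\setminus P_a$, the path $Q(a,x)$ is also an $a,b_0$-path. Together with $R$ it forms a cycle of length $\ell$.
\end{proof}

Our first expansion bound needs no assumption on blocks. Its loss is exponential in $h$, which we can afford on a bounded number of levels, because an $m$th root is taken at the end.

\begin{lemma}\label{slow}
Every marked family $E$ satisfies $|E|\le \ell s^h|Y|+4|Z|+O(|X|)$.
\end{lemma}
\begin{proof}
For fixed $y$, the edges with $y(e)=y$ have distinct vertices $x(e)$. Applying Lemma \ref{tails} repeatedly to these vertices, split all but at most $\ell s^h$ of the edges into groups, one for each set $S'$ produced. Label the edges of a group by its pair $(c,p)$. Each group has at least $25r\ell$ edges.

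Suppose there are at least $4|Z|+2r^2\ell h|X|$ grouped edges. Apply Lemma \ref{core} to them with the following classes:
\begin{itemize}
\item each group $\Gamma$, with threshold $|\Gamma|/2$;
\item the edges with a given label and a given $x(e)$, with threshold $r\ell$;
\item if $\ell$ is odd, the edges with a given $z(e)$, with threshold $2$.
\end{itemize}
Let $E^*$ be the resulting nonempty family. We find a cycle of length $\ell$.

\medskip
\noindent{\bf Claim.} {\it Let $e\in E^*$ have label $(c,p)$, and let $B$ be a union of at most two spokes. Let $R$ be a $c,v$-path of length $\ell-p-t$, where $t\ge1$, with $R\cap V(H)\subseteq B\cup X$. Suppose that $v=y(e)$ if $t$ is odd and $v=x(e)$ if $t$ is even. Then $G$ contains $C^r_\ell$.}

\medskip
\noindent{\it Proof of Claim.} Extend $R$ from $v$ by $t$ edges of $E^*$ labeled $(c,p)$, passing alternately from $y(\cdot)$ to $x(\cdot)$ and from $x(\cdot)$ to $y(\cdot)$. At each step at least $r\ell$ such edges are available, so one of them meets the current path only in its end.

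The last edge is chosen from a group $\Gamma$, which offers at least $|\Gamma|/2$ candidates. Fewer than $r\ell\le|\Gamma|/4$ of them meet the current path elsewhere. For at most $|\Gamma|/4$ candidates $f$, the $(c,p)$-tail of $x(f)$ meets $B\setminus\{c\}$. Choose $f$ of neither kind. The tail of $x(f)$ lies in $V(H)$ and meets $X$ only in $x(f)$, so it closes a cycle of length $\ell$. This proves the claim.

\medskip
Fix $e\in E^*$, with label $(c,p)$.

\medskip
\noindent{\bf Case 1.} $\ell$ is even. Let $R$ be the $(c,p)$-tail of $x(e)$ followed by $e$. The claim applies with $v=y(e)$ and $t=\ell-2p-1\ge1$.

\medskip
\noindent{\bf Case 2.} $\ell$ is odd. Choose $f\in E^*\setminus\{e\}$ with $z(f)=z(e)$. Since $y(e)\notin f$, some edge $e'$ in the group of $e$ is disjoint from $f$. The vertices $x=x(e')$, $x'=x(f)$ and $x(e)$ are distinct. Let $j=j(P_x\cap P_{x'})$. If $j=1$ and $h=m-1$, then $Q(x,x')$, $f$, $e$ and $e'$ form a cycle of length $2h+3=\ell$. So assume that $j\ge2$ or $h\le m-2$.

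Put $i=h-p+1$, so that $c\in g_i(x)$. Let $R_0$ be a shortest $c,x'$-path using edges of $P_x$ and $P_{x'}$, and let $q$ be its length. The edges $g_i(x),\dots,g_j(x),g_j(x'),\dots,g_h(x')$ connect $c$ to $x'$, so $q\le|i-j|+h-j+2$. There are three possibilities.
\begin{itemize}
\item If $i=1$, then $c=w$ by Lemma \ref{tails}(ii), so $p+q\le2h$.
\item If $2\le i<j$, then $p+q\le 2h+3-2i<2h$.
\item If $i\ge j$, then $p+q\le 2h+3-2j$.
\end{itemize}
In all of them $p+q\le 2m-2$. Let $R$ be $R_0$ followed by $f$ and $e$. It is both a $c,x(e)$-path and a $c,y(e)$-path. So the claim applies with $B=P_x\cup P_{x'}$ and $t=\ell-p-q-2\ge1$, whatever the parity of $t$.
\end{proof}

We come to the key lemma. For $t=s$ and $h\le m-2$, its leading coefficients do not involve $\ell$.

\begin{lemma}\label{fast}
Let $t\in\{s,ms\}$ and $N\ge1$. Put $\sigma=t$ if $h\le m-2$, and $\sigma=rmt$ if $h=m-1$. Let $E$ be a marked family containing no $t\times N$ block.
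\begin{enumerate}
\item[(a)] We have $|E|\le3\sigma|Y|+2|Z|+O(N|X|)$.
\item[(b)] If $\ell$ is odd, $h\le m-6$, and every edge of $E$ has detours, then $|E|\le3\sigma|Y|+O(N|X|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1: heavy vertices.} Let $D=2r\ell s^m$. Call a vertex outside $H$ {\it heavy} if it lies in more than $D$ edges of $E$. There are at most $r|E|/D$ heavy vertices. Consider the edges $e\in E$ that contain a heavy vertex other than $y(e)$. Re-mark each of them with such a vertex as its first mark and, if $\ell$ is odd, with $y(e)$ as its second. By Lemma \ref{slow}, there are at most $|E|/2+4|Y|+O(|X|)$ of them. So the set $E_1$ of all other edges satisfies
\begin{equation}\label{light}
|E|\le 2|E_1|+8|Y|+O(|X|).
\end{equation}

\noindent{\bf Step 2: exit paths.} This step is performed only for (a). If $\ell$ is odd, discard from $E_1$ each $e$ for which no other $f\in E$ has $z(f)=z(e)$. This removes at most $|Z|$ edges.

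For each $y$ that is still a first mark, fix a remaining edge $e_y$ with $y(e_y)=y$. If $\ell$ is even, let $R_y=e_y$. If $\ell$ is odd, let $R_y$ be $e_y$ followed by another edge $f\in E$ with $z(f)=z(e_y)$. In both cases $R_y$ is a $y,x_y$-path of length $\ell-2m+1$ for some $x_y\in X$, and $R_y\cap V(H)\subseteq X$. Discard the edges with first mark $y$ that meet $R_y\setminus\{y\}$. There are at most $r$ of them, including $e_y$.

\medskip
\noindent{\bf Step 3: labels and groups.} If $h\le m-2$, give each remaining edge the label $w$. If $h=m-1$, consider a remaining edge $e$ with $y(e)=y$. The spokes of $x(e)$ and $x_y$ share a vertex other than $w$. Otherwise $e$, $R_y$ and $Q(x_y,x(e))$ would form a cycle of length $1+(\ell-2m+1)+2h=\ell$. Label $e$ by such a vertex.

Split the edges with the same first mark and the same label into groups of size $t$, leaving fewer than $t$ over. At most $\sigma$ edges are left over for each $y$. Thus
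\begin{equation}\label{groups}
|E_1|\le |Z|+(r+\sigma)|Y|+t\cdot(\text{number of groups}),
\end{equation}
and in (b) the term $|Z|$ is absent.

Let $X_u=\{x\in X:u\in P_x\}$, so that $\sum_u|X_u|\le rh|X|$. We will show that only $O(N|X_u|)$ groups have label $u$. Since $2r+8\le\sigma$, both parts then follow from \eqref{light} and \eqref{groups}.

\medskip
\noindent{\bf Step 4: an auxiliary graph.} Fix $u$. We build a simple graph $\Lambda$ on $X_u$ by examining the groups labeled $u$ in turn. If the current group has two edges $e,e'$ such that $x(e)x(e')$ is not yet in $\Lambda$, add one such pair to $\Lambda$. Associate with it the $x(e),x(e')$-path formed by $e$ and $e'$. These paths are edge-disjoint and meet $V(H)$ only in their ends.

Let $K=K(r,\ell,D+2)$ be given by Lemma \ref{link}. Suppose first that every nonempty $U\subseteq X_u$ spans fewer than $K|U|$ edges of $\Lambda$. Then $\Lambda$ is $2K$-degenerate, so it has $O(|X_u|)$ edges and $O(|X_u|)$ cliques of order $t$. If a group added no pair, its vertices $x(e)$ form such a clique. Groups giving the same clique have different first marks, so $N$ of them would form a $t\times N$ block. Hence there are $O(N|X_u|)$ groups, as required.

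Now suppose some nonempty $U$ spans at least $K|U|$ edges of $\Lambda$, and let $\mathcal R$ be the family of associated paths. Consider the paths with a given end $a$ that contain a given vertex $v\ne a$. At most one has $v$ in its edge through $a$, and at most one has $v$ as its other end. If there are any others, then $v$ is not heavy, by the definition of $E_1$, so there are at most $D$ of them.

Thus Lemma \ref{link} gives a path $A_0$ and a set $I$ containing $u$. Let $e,e'$ be the edges of $A_0$, with $a(A_0)=x(e)$ and $b(A_0)=x(e')$, and let $y$ be their common first mark. We finish by finding a cycle of length $\ell$.

\medskip
\noindent{\bf Step 5: the cycle in (a).} Put $q=q(I\cap P_{x_y})$. Then $q\le2m-4$. This is immediate if $h\le m-2$. If $h=m-1$, it follows from \eqref{return} and Lemma \ref{join}, since $u\in I\cap P_{x_y}$ and $u\ne w$.

Use Lemma \ref{link} with $j=m-1-q/2\ge1$ and $B=P_{x_y}\cup R_y\cup A_0$ to obtain a $v,a$-path $R$. The set $R_y\cup A_0$ avoids $I$, and hence avoids $P_a$. It meets $P_{x_y}$ only in $x_y$, and $A_0\cap R_y=\{y\}$. Therefore $R$, $Q(a,x_y)$, $R_y$ and the edge of $A_0$ containing $v$ form a cycle. Its length is $2j+q+(\ell-2m+1)+1=\ell$.

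\medskip
\noindent{\bf Step 6: the cycle in (b).} Put $q=q(I)\le2m-12$. Choose $\mu\in\{6,8\}$ so that $\ell-q-\mu-3$ is divisible by $4$. This number is positive, so it equals $4i$ with $i\ge1$. Since $e$ has detours, there is an $x(e),y$-path $T$ of length $\mu$ that avoids $(e'\setminus\{y\})\cup\{c(I)\}$.

Use Lemma \ref{link} with $j=1$ and $B=T\cup e'$ to obtain an $x(e'),a$-path $R$. Use it again with $j=2i$ and $B=T\cup e'\cup R\cup P_a$ to obtain an $x(e),a'$-path $R'$. Then $P_a\cap P_{a'}=I$. Both spokes meet $T\cup e'$ only inside $I$, and $Q(a,a')$ meets $I$ only in $c(I)$. So $Q(a,a')$ avoids $T\cup e'$. By \eqref{linkeq}, the pieces $T$, $e'$, $R$, $Q(a,a')$ and $R'$ form a cycle. Its length is $\mu+1+2+q+4i=\ell$.
\end{proof}

\section{Blocks in several directions}

In this section $G$ is nonempty, $V_1,\dots,V_k$ are disjoint sets, and every edge $e$ of $G$ has exactly one vertex $e^{(i)}$ in each $V_i$. A block has {\it type} $(i,j)$ if it is taken with respect to $x(e)=e^{(i)}$ and $y(e)=e^{(j)}$. Blocks are $s\times N$ unless stated otherwise, and $N>2r\ell$. A {\it packing} is a family of edge-disjoint blocks of one type.

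Any two hubs of a block are joined by $N$ paths of length two, one in each column. We call these paths {\it bridges}. Any other vertex lies in at most two of them, so a bridge can be chosen to avoid any $r\ell$ prescribed other vertices. When we add bridges to a configuration, we add them one at a time, each meeting what is already present only in its two ends. In particular,
\begin{equation}\label{oneblock}
\text{a $t\times N$ block of any type with $t\ge m$ contains $C^r_{2m}$.}
\end{equation}

\begin{lemma}\label{detour}
If $e$ lies in a block of type $(3,1)$ and in a block of type $(3,2)$, then $e$ has detours between $e^{(1)}$ and $e^{(2)}$.
\end{lemma}
\begin{proof}
Let $B$ be disjoint from $e$, with $|B|\le r$. In the column of $e$ in the first block, choose $f\ne e$ avoiding $B$. In the column of $e$ in the second block, choose $f'\ne e$ avoiding $B\cup f$. Now take $f$, a bridge from $f^{(3)}$ to $e^{(3)}$, a bridge from $e^{(3)}$ to $f'^{(3)}$, and $f'$. This gives a path of length $6$ avoiding $B$. For length $8$, replace the first bridge by two bridges through a hub of the first block outside $B\cup e\cup f\cup f'$.
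\end{proof}

\begin{lemma}\label{ladder}
Let $\ell\ge8$, and suppose $N^2/\Delta(G)$ is sufficiently large in terms of $r$ and $\ell$.
\begin{enumerate}
\item[(a)] If $r\ge3$ and $\mathcal A,\mathcal B,\mathcal C$ are packings of types $(1,2),(3,1),(3,2)$, then fewer than $2^{-12}|G|$ edges are covered by all three.
\item[(b)] If $r=2$ and $\mathcal A,\mathcal B$ are packings of types $(1,2),(2,1)$, then fewer than $2^{-12}|G|$ edges are covered by both.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose the set $F$ of edges covered by all three packings has size at least $2^{-12}|G|$. Since $\ell\ge8$, we can write $\ell=5p+2i+4$ with $0\le i\le4$ and $p\ge0$. If $p=0$, then $\ell$ is even and $m\le6\le s$, contrary to \eqref{oneblock}. So $p\ge1$.

The packings $\mathcal A$ and $\mathcal B$ have at most $2|G|/N$ rows in total. By Lemma \ref{core}, some nonempty $F^*\subseteq F$ has either no edges or at least $N'=2^{-13}N$ edges in each of these rows. For $e\in F$, let $T(e)$ be the union of the edges in its three columns. Then $|T(e)|\le3sr$, and each vertex lies in $T(e)$ for at most $3s\Delta(G)$ edges $e$.

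Fix $e_1\in F^*$. For $t=1,\dots,p-1$, choose $e_{t+1}\in F^*\setminus\{e_t\}$ uniformly from the $\mathcal A$-row of $e_t$ if $t$ is odd, and from its $\mathcal B$-row if $t$ is even. The edges $e_t$ and $e_{t+2}$ determine two vertices of $e_{t+1}$, and hence $e_{t+1}$ itself. So, given $e_1,\dots,e_t$, each value of $e_{t+2}$ has probability at most $(N'-1)^{-2}$. It follows that $T(e_{t+2})$ meets $T(e_1)\cup\dots\cup T(e_t)$ with probability $O(\Delta(G)/N^2)$. We may therefore fix the sequence so that
\begin{equation}\label{far}
T(e_t)\cap T(e_{t'})=\emptyset\quad\text{whenever }|t-t'|\ge2.
\end{equation}

Next we choose edges $a_t,b_t,c_t$ in the $\mathcal A$-, $\mathcal B$- and $\mathcal C$-columns of $e_t$, respectively, such that:
\begin{itemize}
\item for $t\in[p-1]$, the edges $a_t,a_{t+1}$ have the same hub if $t$ is odd, and $b_t,b_{t+1}$ have the same hub if $t$ is even;
\item each chosen edge meets $e_1\cup\dots\cup e_p$ only in the center of its column;
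\item chosen edges meet each other only in these centers and these shared hubs.
\end{itemize}
To do so, choose one hub at a time. Each choice fixes one or two edges. By \eqref{far}, an edge in a column of $e_t$ can conflict only with the at most $12$ edges $e_{t'},a_{t'},b_{t'},c_{t'}$ with $|t'-t|\le1$. Each vertex of these, other than the center, rules out at most one hub. So at most $24r<s$ hubs are ruled out, and the choice is possible. Similarly, at most $8r$ hubs of the $\mathcal B$-block of $e_1$ lie in the edges named so far. Reserve $i$ of its other hubs.

We have $e_t^{(1)}=e_{t+1}^{(1)}$ for odd $t$ and $e_t^{(3)}=e_{t+1}^{(3)}$ for even $t$. Hence $b_1,\dots,b_p$ is a path. It starts at $b_1^{(3)}$, and it ends at $e_p^{(1)}$ if $p$ is odd and at $b_p^{(3)}$ if $p$ is even.

Let $A_t$ consist of $a_t$, $c_t$ and a bridge from $c_t^{(3)}$ to $e_t^{(3)}$. All bridges are chosen to avoid the reserved hubs and the vertices $e_{t'}^{(3)}$, except as ends. Then $A_t$ is an $a_t^{(1)},e_t^{(3)}$-path of length $4$, and $A_1,\dots,A_p$ join into a path of length $4p$ disjoint from the first. It starts at $e_1^{(3)}$, and it ends at $a_p^{(1)}$ if $p$ is odd and at $e_p^{(3)}$ if $p$ is even.

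The two starting vertices are hubs of the $\mathcal B$-block of $e_1$. Join them by $i+1$ bridges through the reserved hubs. The two final vertices are also hubs of a common block. Join them by one bridge. We obtain a cycle of length $5p+2(i+1)+2=\ell$, a contradiction.

(b) Write $\ell=2p+4$. Repeat the argument with $i=0$, reading $V_2$ for $V_3$, omitting $\mathcal C$, and taking $A_t=a_t$. Both paths now have length $p$, and two bridges complete a cycle of length $\ell$.
\end{proof}

\section{Linear Tur\'an numbers of linear cycles}

\begin{proof}[Proof of Theorems \ref{main} and \ref{graph}]
Let $G$ have $n$ vertices, where $n$ is large in terms of $r$ and $\ell$, and put $d=\lfloor10^{-8}r|G|/n\rfloor$. Since $|G|<10^8(d+1)n/r$, it suffices to prove that
\begin{equation}\label{goal}
d\le\max\{200r,\,300^6\}\,n^{1/m}\ \text{ if }r\ge3,\qquad d\le400\sqrt m\,n^{1/m}\ \text{ if }r=2.
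\end{equation}
We may assume that $d\ge n^{1/m}$.

Take $V_1,\dots,V_k$ from Lemma \ref{parts}, and keep only the edges with exactly one vertex in each $V_i$. At least $2^{14}d\cdot 5n/r$ edges remain. By Lemma \ref{core} we can pass to a nonempty subgraph in which each vertex of $\bigcup V_i$ has degree $0$ or at least $2^{14}d$. Call this subgraph $G$ from now on, and remove its isolated vertices from the sets $V_i$. Summing degrees gives
\begin{equation}\label{size}
d\sum_i|V_i|\le 2^{-12}|G|.
\end{equation}

We extend quasi-trees as follows. Suppose $X\subseteq V_i$ and $E$ is a family of outgoing edges. Choose $j\ne i$ and put $y(e)=e^{(j)}$. If $\ell$ is odd, also choose $j'\notin\{i,j\}$ and put $z(e)=e^{(j')}$. Selecting one edge of $E$ through each vertex of $Y$ gives a quasi-tree of height $h+1$ with $L_{h+1}=Y$. If $\ell$ is odd, we may take $L_{h+1}=Z$ instead.

\medskip
\noindent{\bf Claim.} $\Delta(G)=O(d)$.

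\medskip
\noindent{\it Proof of Claim.} Let $w$ have maximum degree, and take $S_1,\dots,S_m$ from Lemma \ref{split}. Choose a part $V_i$ not containing $w$. The edges $e\ni w$ with $e\setminus\{w\}\subseteq S_1$ give a quasi-tree of height $1$ with $L_1\subseteq V_i$ and $|L_1|=\Omega(\Delta(G))$. At height $h<m$, use the edges with one vertex in $X$ and all others in $S_{h+1}\setminus\{w\}$. They are outgoing, and there are $\Omega(d|X|)$ of them. By Lemma \ref{slow} we can extend the quasi-tree with $|L_{h+1}|=\Omega(d|L_h|)$. Hence $d^m\ge n\ge|L_m|=\Omega(\Delta(G)d^{m-1})$, which proves the claim.

\medskip
Let $N=\lceil d^{2/3}\rceil$. Then $N=o(d)$ and $N^2/\Delta(G)\to\infty$. For each of the at most $12$ types, fix a maximal packing of $s\times N$ blocks. There is a set $F$ of at least $2^{-12}|G|$ edges that are all covered by exactly the same packings. Call a type {\it covered} if its packing covers $F$, and {\it free} otherwise. By maximality, $F$ contains no block of a free type. By \eqref{size} and Lemma \ref{core}, there is a nonempty $F'\subseteq F$ in which each vertex of $\bigcup V_i$ has degree $0$ or at least $d$.

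We now grow a new quasi-tree using edges of $F'$. Start with $d$ edges through a root in $V_2$, and take $L_1\subseteq V_1$. We say that the step from height $h$ has {\it cost} $\kappa_h$ if it achieves $|L_{h+1}|\ge d|L_h|/\kappa_h$. All our costs will be $O(1)$. Writing $\kappa=\kappa_1\cdots\kappa_{m-1}$, we will have $n\ge|L_m|\ge d^m/\kappa$, that is,
\begin{equation}\label{cost}
d\le\kappa^{1/m}n^{1/m}.
\end{equation}

At height $h\le m-1$, with $X\subseteq V_i$, at least $d|X|$ edges of $F'$ meet $X$. Since the earlier costs are $O(1)$, the set $W_0\cup\dots\cup W_{h-1}$ has $O(|X|/d)$ vertices. By the claim it meets $O(|X|)$ edges. Together with Lemma \ref{back}, this shows that $F'$ has at least $(1-o(1))d|X|$ outgoing edges. So two kinds of step are available.
\begin{enumerate}
\item[(S1)] For any choice of marks, Lemma \ref{slow} gives a step of cost $2\ell s^h$.
\item[(S2)] If $(i,j)$ is free, Lemma \ref{fast} with $t=s$ gives a step of cost $4s$ when $h\le m-2$, and of cost $4rms$ when $h=m-1$. The new level lies in $V_j$ or $V_{j'}$. It can be taken in $V_j$ if $\ell$ is even, or if Lemma \ref{fast}(b) applies.
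\end{enumerate}

\noindent{\bf Case 1.} $m\le3$.

Use (S1) throughout. Then $\kappa\le10s$ if $m=2$, and $\kappa\le196s^3$ if $m=3$. So $\kappa^{1/m}\le6s$.

In the remaining cases $m\ge4$, so Lemma \ref{ladder} is available.

\medskip
\noindent{\bf Case 2.} $r=2$.

By Lemma \ref{ladder}(b), one of the types $(1,2)$ and $(2,1)$ is free. Use (S2) in that direction. In the other direction there is no $ms\times N$ block, by \eqref{oneblock}. So Lemma \ref{fast} with $t=ms$ gives a step at $m$ times the cost in (S2). The directions alternate, so at most $m/2$ steps are of this second kind. Hence
$$\kappa\le(4s)^{m-1}\cdot2m\cdot m^{m/2}\le(8s\sqrt m)^m.$$

\noindent{\bf Case 3.} $r\ge3$, and there is a set $J\subseteq[k]$ with $|J|\ge3$ such that for each $i\in J$ some type $(i,j)$ with $j\in J$ is free.

We may name the parts so that $1\in J$. Use (S2) throughout, always choosing $j,j'\in J$. Then $\kappa\le(4s)^{m-1}rm\le(8s)^m$.

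\medskip
\noindent{\bf Case 4.} $r\ge3$, and there is no such $J$.

Since $J=[k]$ fails, we may name the parts so that $(k,j)$ is covered for every $j<k$. By Lemma \ref{ladder}(a), with $V_k$ in the role of $V_3$, every type $(i,j)$ with $i,j<k$ is free. If $k=4$, then $J=\{1,2,3\}$ would satisfy Case 3. Hence $r=k=3$ and $s=75$.

The types $(1,2)$ and $(2,1)$ are free. By Lemma \ref{detour}, every edge of $F$ has detours between its vertices in $V_1$ and $V_2$. So, as long as $h\le m-6$, we can use (S2) and keep the levels alternating between $V_1$ and $V_2$. At most five steps remain. For each of them use (S1), at cost at most $2\ell s^m\le(4s)^m$. Thus $\kappa\le(4s)^{6m}=300^{6m}$.

\medskip
In every case \eqref{cost} gives \eqref{goal}.
\end{proof}

\section{Concluding Remarks}

Further progress on the dependence on $m$ is tied to the girth problem for graphs. Suppose that for some fixed $\gamma>0$, every $m\ge2$ and all large $v$, there are $v$-vertex bipartite graphs of girth greater than $2m-2$ with at least $\gamma v^{1+1/(m-1)}$ edges. The construction of \cite{EGM} then shows that the coefficient for $C^3_{2m+1}$ stays bounded away from zero as $m$ grows. Under this unproved hypothesis, Theorem \ref{main} is sharp for $r=3$ and odd $\ell\ge5$, up to the value of $\alpha$. For graphs, duplicating the vertices on one side of an unbalanced bipartite graph of high girth indicates that $\sqrt m$ is the limit of arguments that grow levels; see the discussion in \cite{He}. Theorem \ref{graph} reaches that order.

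We have not determined the best dependence on $r$. If all Berge cycles of length at most $2m$ are forbidden, counting paths suggests a coefficient of order $r^{-2}$. Does Theorem \ref{main} hold with $\alpha/r^2$ in place of $\alpha$?

Finally, the constructions of \cite{EGM} are special to $r=3$. Conlon, Fox, Sudakov and Zhao \cite{CFSZ} proved that, for $r\ge3$, an $n$-vertex $r$-graph of girth greater than $5$ has $o(n^{3/2})$ edges. We do not know whether $ex_L(n,C^r_{2m+1})=o(n^{1+1/m})$ for $r\ge4$ and $m\ge2$.

\end{document}
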